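\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Tlog}{T_{\bar S}(-\log\Delta)}
\newcommand{\eps}{\varepsilon}

\title{On the Existence of Large Complex Structure Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mirror symmetry starts from a large complex structure limit, a boundary point of a Calabi-Yau moduli space at which every modulus acquires a canonical coordinate. We prove that such a point exists, in the sense of Morrison, as soon as there is a single one-parameter degeneration with maximally unipotent monodromy, or even one of the next lower type. For threefolds, any degeneration of type III or IV, and any Tyurin degeneration along a K3 surface of Picard rank at most 17, forces a large complex structure limit. We also show that the periods along boundary strata at infinite distance vary as freely as Griffiths transversality allows. As an application, the Calabi-Yau hypersurfaces in every $G/P$ of dimension at least 4 have a large complex structure limit, whose image in the Baily-Borel compactification is that of the rank 1 point of the tautological system. This proves a form of a conjecture of Bloch, Huang, Lian, Srinivas and Yau.
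\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Y$ be a Calabi-Yau (CY) manifold, that is, a complex projective manifold of dimension $n\geq3$ with trivial canonical bundle and $H^j(Y,\cO_Y)=0$ for $0<j<n$. Fix a polarization, and let $\cM$ be the component of the moduli space containing $Y$. It is quasi-projective \cite{Viehweg}, and has dimension $r=h^{n-1,1}(Y)$ by the Bogomolov-Tian-Todorov theorem.

A {\it model} of $\cM$ consists of a connected projective manifold $\bar S$, a simple normal crossing divisor $\Delta=\sum\Delta_j$, and a polarized family of CY manifolds over $S=\bar S-\Delta$. We require that the classifying map $S\to\cM$ be proper, surjective and generically finite, and that the local monodromies on $H^n$ be unipotent. Their logarithms are denoted by $N_j$. To obtain a model, take a finite cover of $\cM$ which carries a family \cite[Ch.~9]{Viehweg}, make the monodromy trivial modulo 3, then resolve and compactify.

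\begin{defn}\label{LCSL} \cite{Morrison}\cite{Gross}
A point $p\in\bar S$ is a large complex structure limit if it lies on $r$ components $\Delta_1,\dots,\Delta_r$, and the weight filtration $W$ of $N_1+\cdots+N_r$ on $H^n$ has the following properties.

(i) $\dim W_0=\dim W_1=1$ and $\dim W_2=r+1$.

(ii) If $g_0,\dots,g_r$ is a basis of $W_2$ with $g_0\in W_0$, then the $r\times r$ matrix defined by $N_jg_l=m_{jl}g_0$ is invertible.
\end{defn}

Under these conditions the periods over $W_2$ give a canonical coordinate for each of the $r$ moduli, and hence a mirror map. The first question about the mirror of $Y$ is therefore whether such a point exists.

There is a weaker notion, which involves only one parameter. By a {\it degeneration} we mean a family of members of $\cM$ over a smooth algebraic curve, together with a puncture of the curve. After a finite base change it becomes an arc in any given model. Its {\it level} is the largest $k$ such that $N^kF^n\neq0$ in the limit mixed Hodge structure. For threefolds, the levels $0,1,2,3$ are the usual types I, II, III, IV. The level is $n$ exactly when $N^n\neq0$, and the degeneration is then called {\it maximal}. This is the hypothesis used in work on the SYZ conjecture \cite{KS}. It supplies one canonical coordinate, where Definition \ref{LCSL} asks for $r$. For instance, a general pencil of quintics $x_0\cdots x_4+tg$ is maximal at $t=0$, but has $\dim W_2=42$ rather than $102$.

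Existence results have so far depended on explicit constructions. Hosono, Lian and Yau \cite{HLY} found maximal degeneracy points for GKZ systems, which govern the polynomial deformations of toric hypersurfaces. Ruddat and Siebert \cite{RS} computed canonical coordinates for the toric degenerations of Gross and Siebert. Lian, Todorov and Yau \cite{LTY} constructed one-parameter maximal degenerations of toric complete intersections. Some hypothesis is unavoidable, since Rohde \cite{Rohde} found CY threefolds with moduli but with no maximal degeneration. The local theory \cite{KPR} restricts the types of degeneration that can be adjacent to a given one, but it does not force a deeper degeneration to occur.

A basic non-toric case is that of the CY hypersurfaces $Y_f$ in a homogeneous space $X=G/P$, where $f\in V^*=\Gamma(X,\omega_X^{-1})$. Their periods satisfy a tautological system, whose solution space at $f$ has dimension $\dim H^{n+1}(X-Y_f)$ \cite{BHLSY}\cite{HLZ}. One calls $f$ a {\it rank 1 point} if this number is 1. Bloch, Huang, Lian, Srinivas and Yau found the rank 1 point $x_{1,2}x_{2,3}\cdots x_{N,1}$ for the Grassmannian $G(2,N)$, and proposed the following.

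\begin{conj}\label{conjecture} \cite{BHLSY}
This rank 1 point corresponds, in the moduli space of CY hypersurfaces, to a large complex structure limit.
\end{conj}

Huang, Lian and Zhu \cite{HLZ} then extended the construction, obtaining a rank 1 point $f_0$ for every $G/P$.

Our approach to the existence problem does not use equations for $Y$. All arcs through a point $p$ of a model have the same level $\ell(p)$, and the sets
$$
Z_k=\{p\in\bar S:\ \ell(p)\geq k\}
$$
are closed. We call the connected components of $Z_n$ {\it cusps}. The main result is

\begin{thm}\label{main}
Let $\bar S$ be any model of $\cM$.

(a) Every cusp contains a large complex structure limit.

(b) Every connected component of $Z_{n-1}$ contains a cusp.

\noindent Consequently, the following are equivalent: $\cM$ has a degeneration of level at least $n-1$; $\cM$ has a maximal degeneration; every model of $\cM$ has a large complex structure limit.
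\end{thm}

Deligne \cite{Deligne} works instead with limits of Hodge-Tate type. In low dimensions, this leads to the same existence problem.

\begin{cor}\label{HT}
If $n=3$ or $4$, and $\cM$ has a degeneration of level at least $n-1$, then it has a degeneration whose limit mixed Hodge structure on $H^n$ is Hodge-Tate.
\end{cor}

Part (b) is a case of a general fact about the boundary. To state it, we use the Baily-Borel compactification $\cM^{BB}$ of Bakker, Filipazzi, Mauri and Tsimerman \cite[Cor.~1.8]{BFMT}. This is a normal projective compactification of $\cM$. For every model, the classifying map extends to a morphism
$$
\beta:\bar S\to\cM^{BB},
$$
under which an ample line bundle pulls back to a power of the extended Hodge line bundle $F^n$.

\begin{thm}\label{boundary}
Let $p\in\bar S$ have level $k\geq1$. Then the connected component through $p$ of the fiber of $\beta$ meets the closure of a stratum $B^\circ$ of level $k$, at whose general point the logarithmic Kodaira-Spencer map
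$$
\kappa:\Tlog\to\operatorname{Hom}(F^n,F^{n-1}/F^n)
$$
is bijective. The corresponding map for the variation of Hodge structure $\Gr^W_{n+k}$ on $B^\circ$ is generically surjective.
\end{thm}

When $k=n-2$, the variation $\Gr^W_{n+k}$ is of K3 type, and the theorem says that $B^\circ$ dominates the whole arithmetic quotient of its period domain. Define the {\it transcendental part} of a limit of level $k$ to be the smallest rational Hodge substructure of $\Gr^W_{n+k}$ containing $F^n$.

\begin{cor}\label{K3}
If $\cM$ has a degeneration of level $n-2$ whose transcendental part has dimension at least 5, then every model has a large complex structure limit. This holds, in particular, for a CY threefold with a Tyurin degeneration along a K3 surface of Picard rank at most 17.
\end{cor}

Thus a CY threefold with no large complex structure limit can only have degenerations of type I, and of type II with transcendental part of dimension at most 4. For the role of Tyurin degenerations in mirror symmetry, see \cite{DHT}.

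Finally, we obtain Conjecture \ref{conjecture}, for general $G/P$, in the following form.

\begin{thm}\label{GP}
Let $X=G/P$ have dimension $n+1\geq4$, and let $\cM$ be the moduli space of its CY hypersurfaces. Every degeneration $Y_{f_t}$ with $f_t\to f_0$ is maximal. The moduli map $\PP V^*\dashrightarrow\cM^{BB}$ is regular at $f_0$, and every model of $\cM$ has a large complex structure limit lying over the image of $f_0$.
\end{thm}

The correspondence here is equality in $\cM^{BB}$. We do not claim that the large complex structure limit is itself the end point of an arc through $f_0$.

The proofs rest on two maximum principles. For Theorem \ref{main}(a), we maximize the volume $N^n$ over the dual complex of the cusp, normalized by an ample class. The maximum turns out to be attained at a large complex structure limit. The numerical relation used for this (Lemma \ref{residue}) is an analogue, for $F^n$ alone, of a formula of Green, Griffiths and Robles relating theta bundles to normal bundles \cite[Thm.~5.1]{GGR1}. It is important for us that it holds where the weight filtration jumps and its graded pieces vary. Ample twists of Hodge bundles by boundary divisors, and local Torelli along the boundary as a hypothesis, appear in \cite{GGR2}. Liu and Shen \cite{LS} use derivatives of Lefschetz determinants to construct relatively ample boundary divisors.

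For Theorems \ref{main}(b) and \ref{boundary}, we apply a maximum principle of Omori-Yau type to the Hodge norm, comparing it with a potential of the kind introduced by Carlson and Griffiths \cite{CG}. Theorem \ref{main}, Corollary \ref{HT}, and the existence of large complex structure limits for $G/P$ do not depend on \cite{BFMT}.

\section{Limits of CY variations}

Let $\bar S$ be a connected projective manifold, $\Delta=\sum\Delta_j$ a simple normal crossing divisor, and $S=\bar S-\Delta$. Put $J(p)=\{j:p\in\Delta_j\}$. A {\it stratum} $B^\circ$ is a connected component of a level set of $p\mapsto J(p)$. Its closure $B$ is smooth.

\begin{defn}
A CY variation of weight $n$ is a polarized integral variation of Hodge structure $(\HH,Q,F)$ of weight $n$ on $S$, with unipotent local monodromy, such that $F^{n+1}=0$ and $F^n$ has rank 1.
\end{defn}

We will use the following standard results. For (A)--(C) see \cite{Schmid}\cite{CK}\cite{CKS}, and also \cite[\S5]{FF}. For (D) see \cite[Cor.~5.23]{CKS} and \cite[Thm.~5.20]{Kollar}.

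(A) The Hodge filtration extends by subbundles to Deligne's canonical extension $\cH$ on $\bar S$. We write $\Lambda=F^n\cH$. The connection induces a map of bundles
$$
\kappa:\Tlog\to\operatorname{Hom}(\Lambda,F^{n-1}\cH/\Lambda).
$$
Take coordinates $z$ centered at $p$ with $\Delta_j=\{z_j=0\}$ for $j\in J(p)$, and let $H$ be the space of multivalued flat sections near $p$. A local generator of $\Lambda$ has the form
\begin{equation}\label{orbit}
\omega=\exp\Big(\sum_{j\in J(p)}t_jN_j\Big)\psi(z),\qquad t_j=\frac{\log z_j}{2\pi i},
\end{equation}
where $\psi$ is a nowhere zero holomorphic map from the polydisc to $H_\C$.

(B) Write $N(y)=\sum y_jN_j$. For $y\in\R_{>0}^{J(p)}$, the weight filtration $W$ of $N(y)$, centered at $n$, is independent of $y$ and satisfies $W_a^\perp=W_{2n-1-a}$. Together with the fiber of $F$ at $p$, it defines a mixed Hodge structure $H_p$ polarized by $N(y)$. Each $N_j$ has type $(-1,-1)$. In the Deligne splitting $\bigoplus I^{a,b}$ we have $0\leq a,b\leq n$, and the dimensions satisfy $h^{a,b}=h^{b,a}=h^{n-b,n-a}$.

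(C) On a stratum $B^\circ$, each $\Gr^W_a$ is a polarizable integral variation of Hodge structure with unipotent local monodromy. Its canonical extension to $B$ is $\Gr_a^W(\cH|_B)$, with the induced Hodge filtration. Its limit at $p\in B$ is the corresponding subquotient of the mixed Hodge structure $H_p$.

(D) The curvature $\theta=-dd^c\log\|\omega\|^2$ of the Hodge metric on $\Lambda|_S$ is, as a Hermitian form, a positive constant times the squared Hodge norm of $\kappa$. The bundle $\Lambda$ is nef, and $\int_S\theta^a\wedge\eta^{\dim S-a}=\Lambda^a\cdot[\eta]^{\dim S-a}$ for a K\"ahler form $\eta$ on $\bar S$. So the numerical dimension of $\Lambda$ is the generic rank of $\kappa$.

These objects behave well under a morphism $\pi:\bar S'\to\bar S$ with $\pi(S')\subset S$. Indeed, each $z_j$ pulls back to a monomial times a unit. It follows from \eqref{orbit} that $\Lambda'=\pi^*\Lambda$ and $\kappa'=\kappa\circ d\pi$. Also, the open cone of monodromy logarithms at $p'$ lies in the open cone at $\pi(p')$. The two limits therefore have the same weight filtration and the same graded Hodge structures.

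The line $F^nH_p$ equals $I^{n,k}$ for a unique $k$. By (B), $N(y)^k\psi(p)\neq0$, while any product of $k+1$ of the $N_j$ kills $\psi(p)$. So $k$ is the level $\ell(p)$, and it is preserved by pullback.

\begin{lem}\label{strata}
The level has a constant value $k$ on each stratum $B^\circ$. The Tate twist $\HH_B=\Gr^W_{n+k}(k)$ is a CY variation of weight $n-k$ on $B^\circ$, with extended Hodge line $\Lambda|_B$. Its level at $p\in B$ is $\ell(p)-k$. In particular, each $Z_k$ is closed.
\end{lem}
\begin{proof}
The Hodge numbers of the variations $\Gr^W_a$ are constant, and $\Gr^W_{n+k}$ is the only one with $F^n\neq0$. By (C), $\Lambda|_B$ maps isomorphically onto the extension of $F^n\Gr^W_{n+k}$, and this line has the same weight in the limit of $\Gr^W_{n+k}$ at $p$ as it has in $H_p$.
\end{proof}

Let $\kappa_B$ denote the Kodaira-Spencer map of $\HH_B$.

\begin{lem}\label{kappaB}
Let $p\in B^\circ$, and let $\xi\in\Tlog_p$ have image $\xi_B\in T_pB$. If $\kappa(\xi)=0$, then $\kappa_B(\xi_B)=0$. If $\kappa$ is surjective at $p$, then so is $\kappa_B$.
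\end{lem}
\begin{proof}
In coordinates, $\xi=\sum_{j\in J(p)}b_jz_j\partial_{z_j}+\xi_B$. By \eqref{orbit}, the value of $\nabla_\xi\omega$ at $p$ is
$$
\frac1{2\pi i}N(b)\psi+\partial_{\xi_B}\psi.
$$
Along $B^\circ$ we have $\psi\in W_{n+k}$. So the first term lies in $W_{n+k-2}$ and the second in $W_{n+k}$. The class of the sum in $\Gr^W_{n+k}$, modulo $F^n$, is $\kappa_B(\xi_B)\psi$. Both assertions follow.
\end{proof}

We call a CY variation {\it full} if $\kappa$ is bijective at a general point of $S$, so that $\dim S=r=h^{n-1,1}$. The variation $H^n$ on a model of $\cM$ is full, because $H^1(Y,T_Y)\cong H^{n-1,1}(Y)$. {\it Until the end of section \ref{periods}, $\HH$ is a full CY variation of weight $n\geq2$.} We will prove Theorem \ref{main}(a),(b) in this generality.

\begin{lem}\label{ample}
After shrinking $S$ and blowing up $\bar S$, there are real numbers $a_j>0$, linearly independent over $\Q$, such that the class
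$$
A=\Lambda-\sum a_j\Delta_j
$$
is ample.
\end{lem}
\begin{proof}
By (D), $\Lambda$ is big. Write $\Lambda\equiv A_0+E$ with $\Q$-divisors $A_0$ ample and $E$ effective. Let $\pi$ be a log resolution of $\Delta+E$, and take its reduced total transform, together with the exceptional divisors, as the new boundary. There is an effective exceptional $\Q$-divisor $E'$ such that $\pi^*A_0-E'\equiv\pi^*\Lambda-\pi^*E-E'$ is ample. Since ampleness is open, we can increase all the coefficients slightly and make them independent over $\Q$.
\end{proof}

\section{Cusps and the volume polynomial}

Let $p\in Z_n$. Since $F^n=I^{n,n}$, we have $h^{n,b}=h^{b,n}=0$ for $b<n$. Thus $W_{2n-2}=W_{2n-1}$ is a hyperplane, $W_0=W_1$ is a line, and
\begin{equation}\label{atmost}
\dim\Gr^W_{2n-2}=h^{n-1,n-1}\leq r.
\end{equation}
Choose a generator $\gamma_0$ of $W_0\cap H_\Z$, and $e\in H_\Q$ with $Q(e,\gamma_0)=1$. Define the {\it volume polynomial} $v_p$ on $\R^{J(p)}$ by
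$$
N(y)^ne=v_p(y)\gamma_0.
$$
Given $\gamma_0$, the vector $e$ is unique modulo $W_{2n-2}$, which is killed by $N(y)^n$. Changing the sign of $\gamma_0$ changes that of $e$. So $v_p$ is independent of the choices, and depends only on the stratum of $p$. By polarization, $v_p(y)=Q(e,N(y)^ne)$ is nonzero on the open orthant, with a sign independent of $p$. We fix the sign of $Q$ to make it positive. For later use, note that
\begin{equation}\label{gradient}
nN_jN(y)^{n-1}e=\partial_jv_p(y)\,\gamma_0.
\end{equation}

\begin{lem}\label{faces}
Let $p\in Z_n$.

(a) If $p'\in Z_n$ is near $p$, then $p$ and $p'$ have the same $W_0$, and $v_{p'}$ is the restriction of $v_p$ to $\R^{J(p')}$.

(b) If $y\in\R_{\geq0}^{J(p)}$ and $v_p(y)>0$, then the points $p'$ near $p$ with $J(p')=\{j:y_j>0\}$ lie in $Z_n$.

(c) The bundle $\Lambda^2$ is trivial on a neighborhood of $Z_n$.
\end{lem}
\begin{proof}
For $y$ in the open orthant of $p'$, we have $p'\in Z_n$ exactly when $N(y)^n\neq0$. In that case $W_0$ at $p'$ is the image of $N(y)^n$, which is spanned by $\gamma_0$. This gives (a) and (b).

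The function $Q(\omega,\gamma_0)=Q(\psi,\gamma_0)$ is holomorphic and nonzero near $p$. We may therefore normalize $\omega$ by
\begin{equation}\label{normalize}
Q(\omega,\gamma_0)=1.
\end{equation}
By (a), the germs $\omega^{\otimes2}$ glue along $Z_n$.
\end{proof}

The gradient of the volume gives a linear relation among the boundary divisors.

\begin{lem}\label{residue}
Let $B^\circ$ be a stratum of level $n$ with index set $J$, and let $y\in\R_{>0}^J$. On a neighborhood of $B$, there is a real divisor $D_y$ which is given near each $q\in B$ by
$$
D_y=\sum_{j\in J(q)}\partial_jv_q(y)\,\Delta_j.
$$
It satisfies $D_y\cdot C=0$ for every complete curve $C\subset B$.
\end{lem}
\begin{proof}
Fix $q\in B$, and regard $y$ as a point of $\R^{J(q)}$. Put $\gamma_1=nN(y)^{n-1}e\in W_2$, and normalize $\omega$ by \eqref{normalize}. A product of two of the $N_j$ kills $W_2$. So \eqref{orbit} and \eqref{gradient} give
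$$
Q(\omega,\gamma_1)=Q\Big(\psi,\ \gamma_1-\sum t_jN_j\gamma_1\Big)
=Q(\psi,\gamma_1)-\sum_{j\in J(q)}\partial_jv_q(y)\,t_j.
$$
Hence
$$
\alpha=-2\pi i\,dQ(\omega,\gamma_1)=\sum_{j\in J(q)}\partial_jv_q(y)\frac{dz_j}{z_j}-2\pi i\,dQ(\psi,\gamma_1)
$$
is a closed, single valued logarithmic 1-form near $q$.

Another choice of $e$ changes $\gamma_1$ by an element of $N(y)^{n-1}W_{2n-2}\subset W_0$, and so changes $Q(\omega,\gamma_1)$ by a constant. Changing the sign of $\gamma_0$ changes the signs of both $\omega$ and $\gamma_1$. Thus $\alpha$ is independent of the choices. By Lemma \ref{faces}(a), its germ at a nearby point of $B$ is the form attached to that point. These germs therefore glue to a closed logarithmic form on a neighborhood of $B$.

Let $D_y$ be its residue divisor. As currents, $d\alpha=2\pi i\,[D_y]$. So the cohomology class of $D_y$ vanishes on this neighborhood.
\end{proof}

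\section{From maximal degenerations to large complex structure limits}

\noindent{\it Proof of Theorem \ref{main}(a).} Let $Z$ be a cusp. It is enough to find $p\in Z$ such that

\smallskip
(*) {\it the classes of the $N_je$, $j\in J(p)$, span a subspace of dimension $r$ in $\Gr^W_{2n-2}$.}
\smallskip

\noindent Indeed, $|J(p)|\leq\dim\bar S=r$. So by (*) and \eqref{atmost}, $J(p)$ has $r$ elements and the $N_je$ form a basis of $\Gr^W_{2n-2}$. This space is dual to $W_2/W_0$ under $Q$. Hence $\dim W_2=r+1$, and with $g_0=\gamma_0$ the matrix
$$
m_{jl}=Q(e,N_jg_l)=-Q(N_je,g_l)
$$
is invertible.

If (*) holds at a point of a blowup of $\bar S$, then it holds at the image point, since the new monodromy logarithms are linear combinations of the old ones. So we may assume that we have an ample class $A=\Lambda-\sum a_j\Delta_j$ as in Lemma \ref{ample}. Put
$$
\mu=\max\Big\{v_p(y):\ p\in Z,\ \ y\in\R_{\geq0}^{J(p)},\ \ \sum a_jy_j=1\Big\}.
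$$
This is a maximum over finitely many compact simplices, and $\mu>0$. Let it be attained at $(p,y)$. By Lemma \ref{faces}(a),(b), we can move $p$ within $Z$ so that all coordinates of $y$ are positive. Write $J=J(p)$, and let $B\subset Z$ be the closure of the stratum of $p$.

For each $q\in B$, homogeneity gives
$$
v_q(y')\leq\mu\Big(\sum a_jy'_j\Big)^n\qquad(y'\in\R_{\geq0}^{J(q)}),
$$
with equality at $y'=y$. Differentiating at $y$, we get
\begin{equation}\label{critical}
\partial_jv_q(y)=n\mu a_j\quad(j\in J),\qquad
\partial_jv_q(y)\leq n\mu a_j\quad(j\in J(q)-J).
\end{equation}
Thus, near $B$, the divisor $n\mu\sum a_j\Delta_j-D_y$ is effective and its support does not contain $p$.

Suppose that $\dim B>0$, and take an irreducible complete curve $C\subset B$ through $p$. Then $\sum a_j\Delta_j\cdot C\geq0$ by Lemma \ref{residue}, while $\Lambda\cdot C=0$ by Lemma \ref{faces}(c). So $A\cdot C\leq0$, which contradicts ampleness. Therefore $B=\{p\}$ and $|J|=r$.

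Finally, let $b\in\Q^J$ satisfy $N(b)e\in W_{2n-4}$. Then $N(y)^{n-1}N(b)e=0$. By \eqref{gradient} and \eqref{critical}, this says that $\sum a_jb_j=0$, and so $b=0$. The $r$ rational classes $N_je$ are therefore independent, which proves (*). $\Box$

\medskip
\noindent{\it Proof of Corollary \ref{HT}, assuming Theorem \ref{main}(b).} Take an arc through a large complex structure limit. There $h^{n,n}=1$ and $h^{n-1,n-1}=r$, and these account for all of $F^{n-1}$. By the symmetries in (B), $h^{a,b}=0$ whenever $a\neq b$ and one of $a,b$ belongs to $\{0,1,n-1,n\}$. For $n\leq4$, this covers all pairs $a\neq b$. $\Box$

\section{Local Torelli at infinity}

We now turn to boundary points of any level $k\geq1$. The goal of this section is

\begin{prop}\label{torelli}
Let $\cU\subset\bar S$ be an open set, in the classical topology, on which a positive power of $\Lambda$ is trivial. Let $w:\cU\to\C^M$ be a holomorphic map such that $K=Z_k\cap w^{-1}(0)$ is compact and nonempty. Then there is a point of $Z_k\cap\cU$ at which $(\kappa,dw)$ is injective on $\Tlog$.
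\end{prop}

If the conclusion holds at a point of a blowup $\pi$, then the logarithmic differential of $\pi$ is injective there. It is then bijective, so the conclusion holds at the image point. Thus we may assume that we are in the situation of Lemma \ref{ample}.

Fix a compact neighborhood $O\subset\cU$ of $K$. Below, $c$ and $C$ denote positive constants which may change from line to line. We write $|\cdot|$ for fixed smooth metrics on bundles over $\bar S$, in particular on $\Tlog$ and $\cH$, and $\|\cdot\|$ for the Hodge metric. Let $\omega$ be a local root of the given trivializing section. Then $\|\omega\|$ is a well defined function on $\cU\cap S$.

We first construct a potential. Give $\Lambda$ a smooth metric which is flat near $O$, and choose a K\"ahler form $\eta$ in the class $A$. By the $dd^c$-lemma, there are metrics on the $\cO(\Delta_j)$ for which $\eta$ is the curvature of $\Lambda-\sum a_j\Delta_j$. Let $s_j$ be the section defining $\Delta_j$, and put
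$$
\rho_j=-\log|s_j|^2,\qquad R=\sum_j(a_j\rho_j+\log\rho_j).
$$
Here we scale the metrics so that all the $\rho_j$ are large. The forms $dd^c\rho_j$ extend smoothly to $\bar S$ and are unchanged by the scaling. So on $O\cap S$,
$$
-dd^cR=\eta-\sum\frac{dd^c\rho_j}{\rho_j}+\sum\frac{d\rho_j\wedge d^c\rho_j}{\rho_j^2}
\ \geq\ \frac\eta2+\sum\frac{d\rho_j\wedge d^c\rho_j}{\rho_j^2}.
$$
Now $\eta+\sum d\rho_j\wedge d^c\rho_j$ is a smooth metric on $\Tlog$, and $\rho_j\leq CR$. Viewing $(1,1)$-forms as Hermitian forms, we conclude that
\begin{equation}\label{poincare}
-dd^cR(\xi)\geq cR^{-2}|\xi|^2.
\end{equation}

Let $\delta$ be the distance to $Z_k$ in the metric $\eta$, and put $\lambda=\max(1,-\log\delta)$.

\begin{lem}\label{estimates}
On $O\cap S$ we have

(a) $\|\omega\|^2\leq CR^n$;

(b) $\|\omega\|^2\leq CR^{k-1}\lambda^n$;

(c) $\theta(\xi)\leq CR^{2n}|\kappa(\xi)|^2$ wherever $\|\omega\|\geq1$.
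\end{lem}
\begin{proof}
By compactness, we may work in a small polydisc as in (A), with $J(p)=\{1,\dots,m\}$. The case $m=0$ is trivial. Put $y_j=\operatorname{Im}t_j$. After permuting the indices, it is enough to treat the region $y_1\geq\cdots\geq y_m\geq1$, on which $R$ is comparable with $y_1$.

For elements $\sigma=e^{N(t)}h$ and $\sigma'=e^{N(t)}h'$ of $\cH$, we have $Q(\sigma,\bar\sigma')=Q(e^{2iN(y)}h,\bar h')$. Since $N(y)^{n+1}=0$, it follows that
\begin{equation}\label{crude}
|Q(\sigma,\bar\sigma')|\leq CR^n|\sigma||\sigma'|.
\end{equation}
This gives (a), because $\|\omega\|^2=|Q(\omega,\bar\omega)|$.

For (c), represent $\kappa(\xi)\omega$ by $\sigma\in F^{n-1}\cH$ with $|\sigma|\leq C|\kappa(\xi)|$. The Hodge-Riemann relations give
$$
\|\sigma^{n-1,1}\|^2\leq|Q(\sigma,\bar\sigma)|+\|\sigma^{n,0}\|^2
=|Q(\sigma,\bar\sigma)|+\frac{|Q(\sigma,\bar\omega)|^2}{\|\omega\|^2}.
$$
Now apply \eqref{crude} and (D).

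For (b), we expand the exponential. In multi-index notation,
$$
\|\omega\|^2\leq C\sum_{|\nu|\leq n}y^\nu\,|N^\nu\psi|.
$$
Let $s$ be the least index such that $\{z_1=\cdots=z_s=0\}\subset Z_k$. Then $\delta\leq C|z_s|$, and so $y_s\leq C\lambda$. If there is no such index, put $s=m+1$ and $y_s=1$.

If $\nu_1+\cdots+\nu_{s-1}\leq k-1$, then $y^\nu\leq y_1^{k-1}y_s^n$, as required. Otherwise, let $j<s$ be the least index with $\nu_1+\cdots+\nu_j\geq k$. Then $y^\nu\leq y_1^{k-1}y_j^n$. A general point of $\{z_1=\cdots=z_j=0\}$ has level less than $k$, so $N_1^{\nu_1}\cdots N_j^{\nu_j}\psi$ vanishes on this set. Hence $|N^\nu\psi|\leq C|z_j|=Ce^{-2\pi y_j}$, and the term is at most $Cy_1^{k-1}$.
\end{proof}

\noindent{\it Proof of Proposition \ref{torelli}.} For small $\eps>0$, consider the function
$$
u_\eps=\log\|\omega\|^2-\chi(R)-\frac{|w|^2}\eps,\qquad
\chi(R)=\Big(k-\frac12\Big)\log R+\eps R,
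$$
on $O\cap S$. By Lemma \ref{estimates}(a), it tends to $-\infty$ along $\Delta$. So it attains its maximum at some point $x_\eps\in O\cap S$. The constants below do not depend on $\eps$.

Fix a holomorphic disc in $O$ which is centered at a point $p\in K$ and otherwise lies in $S$. On it, $\|\omega\|^2$ is comparable with $R^{\ell(p)}\geq R^k$ by the one-variable norm estimate \cite{Schmid}, and $|w|\leq Ce^{-cR}$. Evaluating at a point of the disc where $R=1/\eps$, we find that $u_\eps(x_\eps)\geq\frac12\log(1/\eps)-C$. In other words, at $x_\eps$,
\begin{equation}\label{atmax}
\frac12\log\frac1\eps+\Big(k-\frac12\Big)\log R+\eps R+\frac{|w|^2}\eps\ \leq\ \log\|\omega\|^2+C.
\end{equation}
In particular $\|\omega\|\geq1$ there for small $\eps$. We draw three further consequences:
\begin{equation}\label{three}
\frac1\eps\leq CR^{2n},\qquad |w|^2\leq C\eps\log\frac1\eps,\qquad \lambda\geq cR^{1/(2n)}.
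\end{equation}
The first two follow from \eqref{atmax} and Lemma \ref{estimates}(a), using $n\log R-\eps R\leq n\log(1/\eps)+C$. The third follows from \eqref{atmax} and Lemma \ref{estimates}(b).

As $\eps\to0$, we therefore have $R(x_\eps)\to\infty$, and the points $x_\eps$ accumulate only in $K$. So $x_\eps$ is an interior maximum for small $\eps$, and $dd^cu_\eps\leq0$ there. Since $\chi''<0$, this gives
$$
\theta+\frac1\eps\,dd^c|w|^2\ \geq\ -dd^c\chi(R)\ \geq\ -\chi'(R)\,dd^cR.
$$
We have $\chi'(R)\geq1/(2R)$. Combining \eqref{poincare}, \eqref{three} and Lemma \ref{estimates}(c), we obtain
$$
|\kappa(\xi)|^2+|dw(\xi)|^2\geq cR^{-2n-3}|\xi|^2\qquad\text{at }x_\eps.
$$

Thus the least singular value of $(\kappa,dw)$ at $x_\eps$ is bounded below by a constant times a fixed negative power of $R(x_\eps)$. This singular value is a Lipschitz function near $K$, since $(\kappa,dw)$ is a holomorphic map of bundles on $\cU$. But by \eqref{three}, there is a point of $Z_k$ within distance $\exp(-cR^{1/(2n)})$ of $x_\eps$. For small $\eps$, the least singular value at that point is positive. $\Box$

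\section{Periods along the boundary strata}\label{periods}

At level $n-1$, the variation $\HH_B$ is that of a family of elliptic curves. We show that these curves must degenerate.

\medskip
\noindent{\it Proof of Theorem \ref{main}(b).} Let $Z$ be a connected component of $Z_{n-1}$. If $Z$ meets a cusp, then it contains that cusp. So suppose, for a contradiction, that all points of $Z$ have level $n-1$.

At $p\in Z$, the top graded piece of $H_p$ is $\Gr^W_{2n-1}$, with basis $\psi(p),\overline{\psi(p)}$. Dually, $W_0=0$, and $W_1$ is a plane, equal to the image of $N(y)^{n-1}$. If $p'\in Z$ is near $p$, then $W_1$ at $p'$ is the image of $N(y')^{n-1}$ for some $y'\in\R^{J(p)}$. It is thus contained in $W_1$ at $p$, and so equal to it. As $N_jW_1=0$, the lattices $W_1\cap H_\Z$ form a local system of rank 2 on a neighborhood of $Z$ in $\bar S$.

For a local basis $\gamma_1,\gamma_2$ of this system, the periods $\varpi_j=Q(\omega,\gamma_j)=Q(\psi,\gamma_j)$ are holomorphic. They are linearly independent over $\R$ at the points of $Z$, and hence nearby. Let $g_2,g_3$ be the Weierstrass invariants of the lattice $\Z\varpi_1+\Z\varpi_2$. Then
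$$
(g_2^3-27g_3^2)\,\omega^{\otimes12}
$$
is independent of $\omega$ and of the basis, so it trivializes $\Lambda^{12}$ near $Z$. Likewise, the $j$-invariant of the lattice is a holomorphic function near $Z$. It is constant on $Z$, which is a compact connected analytic set. Therefore $\kappa_B=0$ on every stratum $B^\circ\subset Z$.

Now apply Proposition \ref{torelli}, with $k=n-1$ and $w=0$, to a small neighborhood of $Z$. We find a point of $Z$ where $\kappa$ is injective, hence bijective. By Lemma \ref{kappaB}, $\kappa_B$ is surjective there. Its target is a line, so this is a contradiction. $\Box$

\medskip
The equivalences in Theorem \ref{main} follow from (a) and (b), since every degeneration lifts to every model, and an arc through a large complex structure limit is maximal.

In the rest of this section, $\bar S$ is a model of $\cM$. The next lemma is part of the theory developed in \cite{BFMT}; we include the short proof. Write $H_p^{tr}$ for the transcendental part of $H_p$. It is the unique simple subquotient of $H_p$ with $F^n\neq0$. By (C), for $p\in B$ it agrees up to a Tate twist with the transcendental part of the limit of $\HH_B$.

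\begin{lem}\label{fibers}
Let $\Phi$ be a connected component of a fiber of $\beta$. Then the level is constant on $\Phi$. If it equals $n-2$, then $\dim H^{tr}_p$ is constant on $\Phi$ as well.
\end{lem}
\begin{proof}
It suffices to check this on an irreducible complete curve $C\subset\Phi$. Let $B^\circ$ be the stratum containing its general point, and pull $\HH_B$ back to the normalization of $C$. Since $\Lambda\cdot C=0$, the Hodge line is flat by (D). The local monodromies preserve it and are unipotent, so their logarithms kill it. Thus $\HH_B$ has level 0 at every point of $C$, and Lemma \ref{strata} gives the first assertion.

If $\HH_B$ has weight 2, then $F^1=(F^2)^\perp$ is flat too. The variation on $C$ is then locally constant, and its local monodromies are finite, hence trivial. This gives the second assertion.
\end{proof}

\noindent{\it Proof of Theorem \ref{boundary}.} Let $\Phi$ be the component of the fiber through $p$. Choose a neighborhood $\cU$ of $\Phi$ which misses the other components of the fiber, the set $Z_{k+1}$, and every stratum whose closure misses $\Phi$. This is possible by Lemma \ref{fibers}. Shrinking $\cU$, we may assume that $\beta(\cU)$ lies in a neighborhood of $\beta(p)$ on which the ample bundle is trivial, and which embeds in $\C^M$ with $\beta(p)\mapsto0$. Let $w:\cU\to\C^M$ be the composite map.

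Proposition \ref{torelli} gives a point $q\in\cU$ of level $k$ at which $(\kappa,dw)$ is injective. The closure $B$ of its stratum meets $\Phi$. Injectivity is an open condition, so we may take $q$ to be a general point of $B^\circ$.

We claim that $\kappa_B$ and $d(w|_B)$ have the same kernel at $q$. The second kernel is the tangent space to the fiber of $\beta|_B$, and it is spanned by tangent vectors to complete curves in that fiber. As in Lemma \ref{fibers}, $\kappa_B$ vanishes on these vectors. On the other hand, both maps have rank equal to the numerical dimension of $\Lambda|_B$. For $\kappa_B$ this is (D), and for $d(w|_B)$ it holds because a power of $\Lambda$ is the pullback of an ample bundle. The claim follows.

Suppose now that $\kappa(\xi)=0$ at $q$. By Lemma \ref{kappaB} and the claim, $dw(\xi)=dw(\xi_B)=0$. Hence $\xi=0$. So $\kappa$ is bijective at $q$, and $\kappa_B$ is surjective by Lemma \ref{kappaB}. $\Box$

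\medskip
\noindent{\it Proof of Corollary \ref{K3}.} Let $p$ be the end point of the degeneration in a model. Take $B^\circ$ as in Theorem \ref{boundary}, with $k=n-2\geq1$. By Lemma \ref{fibers}, the weight 2 variation $\HH_B$ has rank at least 5. Its polarization has signature $(2,b)$ up to sign, with $b\geq3$, so it is isotropic over $\Q$ by Meyer's theorem. Hence the quotient $\Gamma\backslash D$ of its period domain by the isometry group of the lattice has no compact component.

Suppose that $B$ does not meet $Z_{n-1}$. Then $\HH_B$ has level 0 at every point of $B$. In weight 2, the symmetries in (B) then allow only the Hodge numbers $h^{2,0},h^{1,1},h^{0,2}$. So the limits are pure, the local monodromies are trivial, and the period map extends to $B\to\Gamma\backslash D$. Its image is a compact analytic set. It has nonempty interior, since $\kappa_B$ is generically surjective. Thus the image is a compact component, which is a contradiction. So $Z_{n-1}\neq\emptyset$, and Theorem \ref{main} applies.

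In a Tyurin degeneration, the total space is smooth, and the central fiber is a union of two smooth threefolds with $h^{j,0}=0$ for $j>0$, meeting transversally along a K3 surface. By the weight spectral sequence, the level is 1, and the transcendental part of the limit is a Tate twist of that of the K3 surface. Its dimension is 22 minus the Picard rank. $\Box$

\begin{rem}
For abstract full variations, the number 5 cannot be lowered. An anisotropic rational form of signature $(2,2)$ gives a variation of K3 type and rank 4 over a compact surface. Its exterior tensor product with the weight 1 variation on a modular curve is a full CY variation of weight 3, all of whose boundary points have level 1.
\end{rem}

\section{Rank 1 points for $G/P$}

It remains to produce maximal degenerations. The following criterion also covers complete intersections.

\begin{prop}\label{weightzero}
Let $X$ be a projective manifold of dimension $m=n+s$, with $n\geq3$. Let $L_1,\dots,L_s$ be ample line bundles whose product is $\omega_X^{-1}$, and let $f_j$ be a nonzero section of $L_j$. Put $f=f_1\cdots f_s$ and $U=X-Y_f$, and assume that $W_0H_c^m(U)\neq0$. Let $f_{j,t}\to f_j$ be algebraic families of sections over a smooth curve, whose zero divisors are smooth and transversal for $t\neq0$. Then the CY manifolds $Y_t=\bigcap_j\{f_{j,t}=0\}$ degenerate maximally at $t=0$.
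\end{prop}
\begin{proof}
Put $f_t=\prod_jf_{j,t}$ and $U_t=X-Y_{f_t}$. As in \cite{BHLSY}, we write $\Omega/f_t$ for the meromorphic top form on $X$ inverse to $f_t$. After a base change, the monodromy is unipotent. The specialization map
$$
H_c^m(U)\to H_c^m(U_t)_{\lim}
$$
is a morphism of mixed Hodge structures \cite{Saito}. Under Poincar\'e duality, it sends a compact $m$-cycle in $U$ to the same cycle in $U_t$.

Take $0\neq\gamma\in W_0H_c^m(U)$. It defines a nonzero functional on $\Gr^W_{2m}H^m(U)$, and $F^mH^m(U)$ maps onto this quotient. The elements of $F^mH^m(U)$ are the logarithmic top forms on $U$. Such a form has at most simple poles along the components of $Y_f$, so it is a constant multiple of $\Omega/f$. Hence $\int_\gamma\Omega/f\neq0$. By continuity, $\int_\gamma\Omega/f_t\neq0$ for small $t$. So $\gamma$ has nonzero image, and the limit of $H^m_c(U_t)$ has a nonzero part of type $(0,0)$.

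For $t\neq0$, the weight graded pieces of $H_c^m(U_t)$ are subquotients of sums of the groups $H^{m-|J|}(Y_{J,t})$, where $Y_{J,t}=\bigcap_{j\in J}\{f_{j,t}=0\}$. So the limit of one of these groups has a part of type $(0,0)$. If $|J|<s$, then $Y_{J,t}$ is Fano, and $\Gr_F^0$ of its middle cohomology vanishes. Therefore $W_0H^n(Y_t)_{\lim}\neq0$, which means that $N^n\neq0$.
\end{proof}

Now let $X=G/P$, of dimension $m$. We recall the rank 1 point of \cite{HLZ}. Let $B_+\subset P$ and $B_-$ be opposite Borel subgroups, and let $w^P$ be the longest of the minimal coset representatives for $P$ in the Weyl group. The open Richardson variety
$$
B_-B_+/B_+\ \cap\ B_+w^PB_+/B_+
$$
projects isomorphically onto an open set $U\subset X$. The complement of $U$ is an anticanonical divisor $Y_{f_0}$ \cite[Lemma~5.4]{KLS}. For a Grassmannian $G(d,N)$, the section $f_0$ is the product of the $N$ Pl\"ucker coordinates with cyclically consecutive indices. So for $d=2$ it is the point in Conjecture \ref{conjecture}.

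\begin{lem}\label{deodhar}
We have $\dim W_0H_c^m(U)=1$.
\end{lem}
\begin{proof}
By Deodhar \cite{Deodhar}, $U$ is a finite disjoint union of locally closed subvarieties of the form $(\C^\times)^a\times\C^b$, exactly one of which has $b=0$. The Euler characteristic of $W_0H_c^*$ is additive. On such a piece it is $(-1)^a$ if $b=0$, and 0 otherwise. So it equals $\pm1$ on $U$.

Since $U$ is smooth and affine, $H^j_c(U)=0$ for $j<m$. For $j>m$, the space $W_0H_c^j(U)$ is dual to $\Gr^W_{2m}H^{2m-j}(U)=0$. Only $j=m$ remains.
\end{proof}

\noindent{\it Proof of Theorem \ref{GP}.} We first note that the hypersurfaces account for all the moduli. We have $H^1(X,T_X)=0$ by Bott's theorem. Also $H^2(X,T_X\otimes\omega_X)=H^2(X,\Omega_X^n)=0$, since $n\geq3$. So $H^1(Y_f,T_X|_{Y_f})=0$ for smooth $Y_f$, and $V^*$ maps onto $H^1(Y_f,T_{Y_f})$.

By Lemma \ref{deodhar} and Proposition \ref{weightzero} with $s=1$, every degeneration $Y_{f_t}$ with $f_t\to f_0$ is maximal. In a model $\bar S$ it therefore ends on a cusp $Z$, and $Z$ contains a large complex structure limit by Theorem \ref{main}(a).

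By Lemma \ref{faces}(c), $\beta$ contracts each cusp to a point, so $\beta(Z_n)$ is finite. Consider the closure in $\PP V^*\times\cM^{BB}$ of the graph of the moduli map. Each point of its fiber over $f_0$ is a limit along an algebraic curve of smooth hypersurfaces, and hence lies in $\beta(Z_n)$. So this fiber is finite, and the moduli map is regular at $f_0$ by Zariski's main theorem. Its value there is $\beta(Z)$. $\Box$

\medskip
The same point $f_0$ serves for complete intersections; compare the rank 1 points found in \cite{LLZ}.

\begin{cor}
For a CY complete intersection of dimension at least 3 in a Grassmannian, every model of the moduli space has a large complex structure limit.
\end{cor}
\begin{proof}
In $G(d,N)$, the degrees of the equations add up to $N$. Group the $N$ linear factors of $f_0$ into sections $f_1,\dots,f_s$ of these degrees. Then apply Lemma \ref{deodhar}, Proposition \ref{weightzero} and Theorem \ref{main}.
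\end{proof}

\end{document}
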